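# Tolerant testing of subgraph-freeness by a memoryless recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Levi and Meiri on tolerant testing of $H$-freeness, with the same tolerance and smaller query complexity. The known proof counts and samples copies of $H$ and invokes the average-case analysis of the random greedy maximal independent set. We replace all of this by one recursion that uses fresh randomness in every call. Its approximation guarantee follows by independent rounding, and its cost bound from one cancellation.

## 1. Introduction

Let $G$ have $n$ vertices, $m\ge1$ edges, average degree $\bar d=2m/n$ and arboricity $\alpha$. As in [LM], the algorithm knows $n$, $m$ and $\alpha$. In the *general model* it may make degree, neighbor and pair queries. In the *bounded-degree model* all degrees are at most $d$, and we use only neighbor queries.

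Let $H$ be a connected graph with $h\ge3$ vertices and $r$ edges. Let $\operatorname{dist}_H(G)$ be the least number of edge deletions that make $G$ $H$-free. For $\epsilon,\eta\in(0,1]$, a *tolerant tester* distinguishes
$$\operatorname{dist}_H(G)\le\epsilon m\qquad\text{from}\qquad \operatorname{dist}_H(G)\ge(1+\eta)\,r\,\epsilon m$$
with probability at least $2/3$. A majority vote raises this to any constant below 1.

### Previous results

Marko and Ron [MR] gave a bounded-degree tester with query complexity quasi-polynomial in $d$. The best known bounds are due to Levi and Meiri [LM]. With $\theta=\Theta(\alpha/(\eta\epsilon))$ and $\tilde O(f)=O(f\operatorname{polylog}f)$, their expected query complexities are as follows.

* **(A)** For $H=K_k$ in the general model (their main theorem):
$$\tilde O\Big(\frac{k^4\theta^{2k-3}}{\eta^2\epsilon\bar d}+k^5\theta^{2k-4+\min\{2,k-2\}}\Big).$$
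* **(B)** For $H$ 2-connected of radius 1 in the general model:
$$\tilde O\Big(\Big(\frac{h^7}{\eta^2}+\frac{h^3}{\eta\epsilon\bar d}\Big)\theta^{3h-2}\Big).$$
* **(C)** For any $H$ in the bounded-degree model: the bound (B) with $d$ in place of $\theta$.

Their proof locally simulates a random greedy maximal independent set in the conflict graph of the copies of $H$. It needs an estimator for the number of copies, a uniform sampler of copies, and an oracle listing all copies that conflict with a given one. Each is built once for cliques and again for other motifs.

The hard step is the theorem of Yoshida, Yamamoto and Ito [YYI], which bounds the average cost of the simulation. The simplest proof of that theorem we know is by Dalirrooyfard, Makarychev and Mitrović [DMM]. It exposes a random permutation and analyzes a supermartingale that counts "query paths" and "dangerous paths".

### What is new

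**Theorem 1.** *Let $H$ be 2-connected of radius 1. Put $\theta=\lceil4\alpha/(\eta\epsilon)\rceil$ and $D=4r\theta^{h-2}/|\mathrm{Aut}\,H|$. In the general model there is a tolerant tester with expected query complexity*
$$O\left(\frac{\log^2(2/\eta)}{\eta^2\epsilon}\Big(\frac{\theta D}{\bar d}+rD^2\Big)\right).$$
*In the bounded-degree model the same holds for every connected $H$, with $\theta=d$ and an extra factor $d$.*

This gives all three results. In the comparisons we use $\bar d\le\theta$.

* For $K_k$ we have $D=2\theta^{k-2}/(k-2)!$. Our bound is then $\tilde O(\theta^{2k-3}/(\eta^2\epsilon\bar d))$, within the first term of (A).
* For $H$ as in (B) it is $\tilde O(h^6\theta^{2h-3}/(\eta^2\epsilon\bar d))$. This is within the second term of (B), since $\theta\ge4/\eta$ gives $h^3/\eta\le\theta^{h+1}$.
* For bounded degree it is $\tilde O(h^6d^{2h-2}/(\eta^2\epsilon\bar d))$. Statement (C) has $\eta\epsilon$ in place of $\eta^2\epsilon$ and does not require $H$ to be connected. The argument in [LM] appears to give $\eta^2\epsilon$ and to assume connectivity, but the appendix recovers (C) as stated. Nothing else depends on the appendix.

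For fixed $H,\epsilon,\eta$ and $\bar d=\Omega(1)$, the exponents improve:

| Case | [LM] | Theorem 1 |
|---|---|---|
| Triangles | $\tilde O(\alpha^3)$ | $O(\alpha^2)$ |
| $K_k$, $k\ge4$ | $\tilde O(\alpha^{2k-2})$ | $O(\alpha^{2k-4})$ |
| 2-connected, radius 1 | $\tilde O(\alpha^{3h-2})$ | $O(\alpha^{2h-4})$ |
| Bounded degree | $\tilde O(d^{3h-2})$ | $O(d^{2h-3})$ |

The main contribution is the proof. Our recursive calls need not agree with one another or with any global solution, so we make them independent. Survival probabilities then factor exactly. No permutation has to be exposed and no paths have to be counted. The copy-counting stage and the conflict oracle also disappear. The only outside facts used are the basic properties of Poisson processes and Chebyshev's inequality.

**Ideas from earlier work.** Scanning in time order and stopping early is the heuristic of Nguyen and Onak [NO]. Other recursions with fresh randomness estimate matching size in [KMNT] and [CR]. The quantity $\Phi$ in Lemma 4 plays the role of the number of dangerous paths in [DMM]. Discarding edges between high-degree vertices comes from [L, LM], and encoding a copy by adjacency-list indices comes from [LM].

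## 2. Estimating the size of a hitting set

Let $\mathcal C$ be a family of $r$-element subsets of a finite set $E$. Let $\tau$ be the minimum size of a *hitting set*, a subset of $E$ that meets every $C\in\mathcal C$. Suppose we have two samplers, with known parameters $N$ and $D$:

* $\mathsf{Start}$ returns each $e\in E$ with probability exactly $1/N$.
* $\mathsf{Draw}(e)$ returns each $C\in\mathcal C$ containing $e$ with probability exactly $1/D$.

With the remaining probability they fail. In particular each $e$ lies in at most $D$ sets, so $r|\mathcal C|\le D|E|$.

**Theorem 2.** *Given $B>0$ and $\eta\in(0,1]$, put $T=\ln(3/\eta)$. One can distinguish $\tau\le B$ from $\tau\ge(1+\eta)rB$, with probability at least $2/3$, using in expectation*
$$O\left(\frac{T^2}{\eta^2B}\Big(\frac{ND}{r}+|E|D^2\Big)\right)$$
*sampler calls.*

### 2.1 The recursion

Write $C-e$ for $C\setminus\{e\}$. For $S\subseteq E$ with $|S|\le r$ and for $t\ge0$, define:

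> **$\mathsf{Alive}(S,t)$**
> 1. Give each $e\in S$ a new Poisson clock of rate $D$ on $[0,t]$.
> 2. Process the rings in increasing order of time. When $e$ rings at time $s$, call $\mathsf{Draw}(e)$. If it returns a set $C$ and $\mathsf{Alive}(C-e,s)$ returns true, stop and return **false**.
> 3. Return **true**.

Every call uses fresh randomness, even when it involves an element seen before.

Times decrease along each branch of the recursion. So even without early stopping, the expected number of rings at depth $j$ is at most $(rDt)^j/j!$. Hence the procedure terminates almost surely and makes at most $\exp(rDt)$ draws in expectation.

Let $q_S(t)$ be the probability that $\mathsf{Alive}(S,t)$ returns true. Let $c_S(t)$ be its expected number of calls to $\mathsf{Draw}$, including recursive ones. Put $q_e=q_{\{e\}}$ and
$$\lambda_e=\sum_{C\ni e}q_{C-e},\qquad w_e=D+\sum_{C\ni e}c_{C-e}.$$

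Imagine evaluating every ring, and call a ring *fatal* if it would cause the answer false. A ring of $e$ at time $s$ is fatal with probability $\lambda_e(s)/D$, independently of the other rings. So the fatal rings of the elements $e\in S$ form independent Poisson processes with intensities $\lambda_e$. Therefore
$$q_S(t)=\exp\Big(-\int_0^t\sum_{e\in S}\lambda_e(s)\,ds\Big)=\prod_{e\in S}q_e(t).\tag{1}$$

A ring of $e$ at time $s$ is processed exactly when no earlier ring is fatal, which has probability $q_S(s)$. If processed, it costs $w_e(s)/D$ draws in expectation. Rings arrive at rate $D$, so
$$c_S(t)=\int_0^tq_S(s)\sum_{e\in S}w_e(s)\,ds.\tag{2}$$

By (1) and (2), all these functions are continuous, and hence continuously differentiable, with
$$q_S'=-q_S\sum_{e\in S}\lambda_e,\qquad c_S'=q_S\sum_{e\in S}w_e.\tag{3}$$
In particular $q_S$ and $\lambda_e$ are nonincreasing, and
$$\sum_{C\ni e}q_C=q_e\lambda_e=-q_e'.\tag{4}$$

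### 2.2 What it estimates

Define
$$z_C=\int_0^Tq_C(t)\,dt+q_C(T),\qquad Z=\sum_{C\in\mathcal C}z_C.$$

**Lemma 3.** $\ \tau/r\le Z\le(1+\eta/3)\,\tau$.

*Proof.* Evaluate all functions at time $T$. By (4),
$$\sum_{C\ni e}z_C=1-q_e+q_e\lambda_e.\tag{5}$$
Summing over $e$ gives
$$rZ=\sum_e(1-q_e)+r\sum_Cq_C.\tag{6}$$
Select each $e$ independently with probability $1-q_e$, and then add all elements of every set that was missed. By (1), the set $C$ is missed with probability $q_C$. The result is a hitting set of expected size at most $rZ$, so $\tau\le rZ$.

For the upper bound, we claim that (5) is at most $1+\eta/3$. This is clear if $\lambda_e\le1$. Otherwise, since $\lambda_e$ is nonincreasing and $T\ge1$, equation (1) gives
$$q_e(\lambda_e-1)\le(\lambda_e-1)\exp(-T\lambda_e)\le\exp(-T)=\eta/3.$$
Now sum (5) over a minimum hitting set. Every $z_C$ is counted at least once, so $Z\le(1+\eta/3)\tau$. ∎

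### 2.3 What it costs

**Lemma 4.** $\ \sum_Cc_C(t)\le rDt\,|\mathcal C|$ *for all $t\ge0$.*

*Proof.* By (3) and (4),
$$\Phi:=\sum_Cc_C'=\sum_eq_e\lambda_ew_e.$$
Differentiate the definitions of $\lambda_e$ and $w_e$ using (3). Since $q_eq_{C-e}=q_C$,
$$\sum_eq_e(\lambda_ew_e'+\lambda_e'w_e)=\sum_Cq_C\sum_{e\in C}\ \sum_{f\in C-e}(\lambda_ew_f-\lambda_fw_e)=0,$$
because the terms $(e,f)$ and $(f,e)$ cancel. Hence $\Phi'=\sum_eq_e'\lambda_ew_e\le0$, and $\Phi\le\Phi(0)=rD|\mathcal C|$. Integrate from $0$ to $t$. ∎

### 2.4 Proof of Theorem 2

A *trial* obtains $e$ from $\mathsf{Start}$ and then $C$ from $\mathsf{Draw}(e)$. It picks $U$ uniformly in $[0,T+1]$ and succeeds if $\mathsf{Alive}(C,\min\{U,T\})$ returns true. If either of the two initial sampler calls fails, the trial fails at once.

Each $C$ is chosen with probability $r/(ND)$. So a trial succeeds with probability exactly $\beta Z$, where
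$$\beta=\frac{r}{ND(T+1)}.$$
By Lemma 4, its expected number of sampler calls is at most
$$2+\frac r{ND}\cdot rDT|\mathcal C|\le2+\frac{rTD|E|}{N}.\tag{7}$$

Put $p=\beta B$. By Lemma 3, the success probability is at most $(1+\eta/3)p$ if $\tau\le B$, and at least $(1+\eta)p$ if $\tau\ge(1+\eta)rB$. If $(1+\eta)p>1$, the second case is impossible and we accept. Otherwise, run $K=\lceil54/(\eta^2p)\rceil$ independent trials, and accept if at most $(1+2\eta/3)pK$ succeed.

By monotonicity, it suffices to consider the success probabilities $(1+\eta/3)p$ and $(1+\eta)p$. For both, the number of successes has variance at most $2pK$, and its mean is at distance $\eta pK/3$ from the threshold. By Chebyshev's inequality, the error probability is at most $18/(\eta^2pK)\le1/3$.

Multiplying (7) by $K=O(NDT/(r\eta^2B))$ gives the stated cost. ∎

## 3. Proof of Theorem 1

We begin with the general model. Call a vertex *light* if its degree is at most $\theta$, and *heavy* otherwise. Let $E$ be the set of edges with a light endpoint, and let $G'=(V(G),E)$. Let $\mathcal C$ consist of the edge sets of the copies of $H$ in $G'$.

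There are at most $2m/\theta$ heavy vertices, and they span at most $2\alpha m/\theta\le\eta\epsilon m/2$ edges. Hence
$$\tau\le\operatorname{dist}_H(G)\le\tau+\eta\epsilon m/2.$$
It therefore suffices to apply Theorem 2 with $B=\epsilon m$ and with $\eta/2$ in place of $\eta$. It remains to build the samplers. Orient each edge of $E$ as $(u,v)$ with $u$ light, taking $u$ to have the smaller label if both ends are light.

**Start.** Choose a vertex $u$ and an index $j\in\{1,\dots,\theta\}$ uniformly. If $u$ has a $j$-th neighbor $v$ and $(u,v)$ is an oriented edge of $E$, return it. This takes $O(1)$ queries and has $N=n\theta$.

**Draw.** Let the given edge be $(u,v)$. Fix a vertex $o$ of $H$ adjacent to all the others. Consider an embedding $\varphi:H\to G'$, meaning an injective homomorphism, that uses the edge $uv$. Its *type* consists of the ordered edge $(a,b)=(\varphi^{-1}(u),\varphi^{-1}(v))$ and the status, light or heavy, of $\varphi(o)$. There are $4r$ types.

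For each type, fix an ordering of $V(H)$ that starts with $a,b$, and attach each later vertex to an earlier neighbor, its *parent*, as follows.

* If $\varphi(o)$ is light, attach $o$ to $a$ unless $o\in\{a,b\}$. Then attach all remaining vertices to $o$.
* If $\varphi(o)$ is heavy, then $a\ne o$. All other image vertices are light, being adjacent to $\varphi(o)$ in $G'$. Since $H-o$ is connected, we can attach its remaining vertices one at a time to parents in $H-o$. Finally attach $o$ to $a$ unless $o=b$.

In both cases, every embedding of that type maps every parent to a light vertex.

The sampler picks a type uniformly, and fails if it is a heavy type with $a=o$. It sets $\varphi(a)=u$ and $\varphi(b)=v$. It maps each later vertex to the $j$-th neighbor of its parent's image, using a fresh uniform $j\in\{1,\dots,\theta\}$ each time. If these neighbors exist and $\varphi$ is an embedding into $G'$ of the chosen type, it returns $\varphi(E(H))$. Otherwise it fails. This takes $O(r)$ neighbor, degree and pair queries.

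Each embedding that uses $uv$ arises from exactly one type and one sequence of indices, so it has probability $1/(4r\theta^{h-2})$. Each copy is the image of exactly $|\mathrm{Aut}\,H|$ embeddings. Thus each copy containing $uv$ is returned with probability exactly $1/D$.

Substitute $N=2m\theta/\bar d$, $|E|\le m$ and $B=\epsilon m$ into Theorem 2, and multiply by $O(r)$ queries per call. This gives the stated bound.

**Bounded degree.** With $\theta=d$, every vertex is light and $G'=G$. Take $o$ arbitrary and let the heavy types fail. For the light types, any ordering starting with $a,b$ in which each later vertex has an earlier neighbor will do. One exists because $H$ is connected. A degree or pair query is simulated by at most $d$ neighbor queries, which gives the extra factor $d$. ∎

## Appendix. Statement (C) verbatim

### The dependence on $\eta$

If $D<1$ then $\mathcal C$ is empty and we accept, so assume $D\ge1$. The rounding in Lemma 3 can be slightly improved.

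**Lemma 5.** *If $r\ge2$ and $\delta=1/(9r^2D)$, then $\tau\le(1-\delta/2)\,rZ$.*

*Proof.* At time $T$, put
$$y_e=1-q_e,\qquad Y=\sum_ey_e,\qquad P=\sum_Cq_C,\qquad\Lambda=\sum_e\lambda_e.$$
Let $x_C=\int_0^Tq_C(t)\,dt$. By (4), $y_e=\sum_{C\ni e}x_C$. Since $q_C(t)\ge\exp(-rDt)$, we have $x_C\ge1/(2rD)$. Also $q_{C-e}\le q_f$, where $f$ follows $e$ in a fixed cyclic order of $C$. Hence
$$\sum_eq_ey_e=\sum_Cx_C\sum_{f\in C}q_f\ge\frac{\Lambda}{2rD}.$$

Set $p_e=q_e(1+y_e/(3r))+\delta y_e$, which lies in $[0,1]$. The last inequality gives
$$\sum_e(1-p_e)\le(1-\delta)Y-\tfrac32\delta\Lambda.$$
Expand $\prod_{e\in C}p_e$ according to whether zero, one, or at least two of the terms $\delta y_e$ are chosen. Using $(1+1/(3r))^r\le3/2$ and $p_e\le1$, we obtain
$$\prod_{e\in C}p_e\le\tfrac32q_C+\tfrac32\delta\sum_{e\in C}q_{C-e}+\delta^2\sum_{\{e,f\}\subseteq C}y_ey_f.$$
The sum of the right side over $C$ is at most $\frac32P+\frac32\delta\Lambda+\delta^2rDY$.

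Select each $e$ independently with probability $1-p_e$, and add one element of each missed set. Since $\delta rD\le1/2$, this gives
$$\tau\le(1-\delta/2)Y+\tfrac32P\le(1-\delta/2)(Y+rP).$$
By (6), $Y+rP=rZ$. ∎

Thus $\tau\ge rB$ already implies $Z\ge(1+\delta/2)B$. So the test of §2.4 remains correct when run with $\eta'=\max\{\eta,\delta/2\}$ in place of $\eta$.

In the bounded-degree model $\tau=\operatorname{dist}_H(G)$, and $1/\eta'^2\le2/(\eta\delta)=O(h^6d^{h-2}/\eta)$. The cost becomes
$$\tilde O\big(h^{12}d^{3h-4}/(\eta\epsilon\bar d)\big).$$
This is within (C), because powers of $h$ are polylogarithmic in $d^h$ when $d\ge2$. If $d\le1$, then $G$ is $H$-free.

### Disconnected motifs

Let $H_i$ be the components of $H$ that contain an edge. We may assume $n\ge h$. Then
$$\operatorname{dist}_H(G)\le\min_i\operatorname{dist}_{H_i}(G)\le\operatorname{dist}_H(G)+hd.$$
The first inequality is clear. For the second, take a largest $H$-free spanning subgraph of $G$ and embed the components greedily on disjoint vertex sets, leaving isolated vertices for last. Some $H_i$ cannot be embedded. Deleting the at most $hd$ edges at the vertices already used destroys all its copies.

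If $hd\le\eta\epsilon m/3$, test each $H_i$ with $B=(1+\eta/3)\epsilon m$ and accuracy $\eta/2$, taking the majority of $O(\log h)$ runs. Accept if some component is accepted. A single-edge component has distance $m$ and needs no queries.

If $hd>\eta\epsilon m/3$, read all of $G$ with $n+2m=O(hd^2/(\eta\epsilon\bar d))$ queries. In both cases the cost is within (C).
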